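# Sources and annuli: a short proof of Yurikusa's denominator criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yurikusa determined the tagged triangulations for which the denominator vectors of cluster variables are the dimension vectors of the corresponding modules. We give a short proof that uses neither intersection numbers nor the bijection between tagged arcs and cluster variables. Equality of the $i$-th coordinates is unaffected by mutations at vertices other than $i$. Except on the once-punctured torus, such mutations either make each vertex a source or place some vertex in the three-vertex counterexample of Buan–Marsh–Reiten and Fu–Keller.

## 1. Introduction

Let $Q$ be a finite quiver without oriented cycles of length one or two. Consider its cluster algebra with principal coefficients $y_i$ and initial variables $x_i$. For a cluster variable $z$, let $-d_i(z)$ be the lowest exponent of $x_i$ in its Laurent expansion. Given a non-degenerate potential, each non-initial $z$ corresponds to a module $M(z)$ over the Jacobian algebra. We study the property

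$$
d(z)=\underline{\dim}\,M(z)\quad\text{for every non-initial cluster variable } z. \tag{d=dim}
$$

Throughout, $S$ is a connected marked surface in the sense of [FST]. In particular, it is not a sphere with at most three punctures, a monogon with at most one puncture, or an unpunctured digon or triangle.

**Theorem** (Yurikusa [Y2, Theorem 1.3]). *Let $T$ be a tagged triangulation of $S$. Then $Q_T$ satisfies* (d=dim) *if and only if $S$ is the once-punctured torus, or $T$ has neither loops nor tagged arcs connecting punctures.*

**Previous work.** Caldero and Keller [CK] proved (d=dim) for acyclic quivers. Buan, Marsh and Reiten [BMR] studied it for quivers mutation equivalent to acyclic ones, and found a three-vertex quiver where it fails. Fu and Keller [FK] used that example to disprove [FZ, Conjecture 7.17].

The only previous proof of the Theorem that I know is Yurikusa's. It starts from three results:

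- the bijection between cluster variables and tagged arcs [FST, FT];
- a formula for denominator vectors as intersection numbers [FST, Theorem 8.6];
- a formula for the degrees of $F$-polynomials [Y1] as intersection numbers of a second kind [QZ].

It compares the two intersection numbers term by term, and then constructs arcs on which they differ. Loops at the boundary and once-punctured closed surfaces of genus at least two need separate constructions. The torus relies on a result of Reading and Stella [RS].

**What is new.** The proof below uses none of those three results and none of those constructions. Its one substantial input is the theorem of Derksen, Weyman and Zelevinsky that relates cluster variables to modules, which Yurikusa's proof also uses. Sufficiency reduces to the case of a source. Necessity, on all surfaces at once, reduces to three mutations inside one annulus. The torus is a direct induction.

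The proof occupies Sections 2–4. Section 5 recovers the two companion theorems of [Y2], and extends one of them to once-punctured closed surfaces of genus at least two.

## 2. Quivers

Write $[a]_+=\max(a,0)$ and $b_{jk}=\#\{j\to k\}-\#\{k\to j\}$. The opposite sign convention amounts to reversing the orientation of $S$, which does not affect the Theorem. Let $f_i(z)$ be the degree in $y_i$ of the $F$-polynomial of $z$. We use three standard facts, valid for all quivers.

**(A) Separation formula** [FZ, Corollary 6.3]. If $z$ has $g$-vector $g$ and $F$-polynomial $F$, then
$$z=x^gF(\hat y),\qquad \hat y_j=y_j\prod_i x_i^{b_{ij}}.$$
With coefficients in any semifield $\mathbb P$, the same mutations produce the variable $x^gF(\hat y)/F|_{\mathbb P}(y)$.

**(B) Modules** [DWZ2, Theorem 5.1, Proposition 3.1 and (1.13)]; see [P] for the cluster category version. If $z$ is non-initial, then $F$ has constant term $1$ and $f(z)=\underline{\dim}\,M(z)$. Moreover,
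$$g_i=\dim\ker\gamma_i-f_i(z),$$
where $\gamma_i$ is a linear map whose domain has dimension $\sum_j[-b_{ij}]_+f_j(z)$.

**(C) Recurrences** [FZ, (7.7) and Proposition 5.1]; see also [FG, §2.2]. Fix $i$. In a seed with variables $z_j$ and exchange matrix $(b_{jk})$, put $\delta_j=d_i(z_j)$ and $\varphi_j=f_i(z_j)$. Let $c$ be the row of the extended exchange matrix belonging to $y_i$. In the initial seed,
$$(\delta,\varphi,c)=(-\mathbf e_i,\,0,\,\mathbf e_i).\tag{1}$$
Mutation at $k$ preserves $\delta_j$ and $\varphi_j$ for $j\ne k$, and gives
$$
\begin{aligned}
\delta_k'&=-\delta_k+\max\Big(\sum_j[b_{jk}]_+\delta_j,\ \sum_j[-b_{jk}]_+\delta_j\Big),\\
\varphi_k'&=-\varphi_k+\max\Big([c_k]_++\sum_j[b_{jk}]_+\varphi_j,\ [-c_k]_++\sum_j[-b_{jk}]_+\varphi_j\Big),\\
c_k'&=-c_k,\qquad c_j'=c_j+[c_k]_+[b_{kj}]_+-[-c_k]_+[-b_{kj}]_+\quad(j\neq k).
\end{aligned}
$$

Call a vertex $i$ **good** if $d_i(z)=f_i(z)$ for all cluster variables $z\neq x_i$. Since $d_i(x_j)=f_i(x_j)=0$ for $j\ne i$, fact (B) shows that (d=dim) holds exactly when every vertex is good.

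The invariance of $d_i$ and $f_i$ behind the first lemma is known [RS, FG].

**Lemma 1.** *If $k\ne i$, then $i$ is good in $Q$ if and only if it is good in $\mu_kQ$.*

*Proof.* By (C), mutation at $k$ leaves the data (1) unchanged. So either choice of initial seed gives the same numbers $\delta_j,\varphi_j$ in every seed. The positions occupied by $x_i$ also agree: by (A), a variable that equals $x_i$ with principal coefficients equals $x_i$ with any coefficients. ∎

**Lemma 2.** *A source is good.*

*Proof.* Suppose $b_{ij}\ge0$ for all $j$, and let $z$ be non-initial. The domain of $\gamma_i$ is zero, so $g_i=-f_i(z)$. Every $\hat y_j$ contains $x_i$ to a nonnegative power, and $F$ has constant term $1$. By (A), the lowest exponent of $x_i$ in $z$ is $g_i$. Hence $d_i(z)=f_i(z)$. ∎

Call a vertex an **apex** if it is the vertex $3$ of a full subquiver
$$1\rightrightarrows2\to3\to1 .$$
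This is the quiver of [BMR, Example 7.2] and [FK, §6.4], and the next proof is their example.

**Lemma 3.** *An apex is not good.*

*Proof.* Take $i=3$ and mutate at $3,2,1$. All other vertices keep $\delta_j=\varphi_j=0$, so they contribute nothing to (C). The first two steps are:

| seed | arrows | $c$ | $\delta$ | $\varphi$ |
|---|---|---|---|---|
| initial | $1\rightrightarrows2,\ 2\to3,\ 3\to1$ | $(0,0,1)$ | $(0,0,-1)$ | $(0,0,0)$ |
| after $\mu_3$ | $1\to2,\ 3\to2,\ 1\to3$ | $(1,0,-1)$ | $(0,0,1)$ | $(0,0,1)$ |
| after $\mu_2$ | $2\to1,\ 2\to3,\ 1\to3$ | $(1,0,-1)$ | $(0,1,1)$ | $(0,1,1)$ |

Mutation at $1$ now gives a variable $z$ with $d_3(z)=\max(1,1)=1$ and $f_3(z)=\max(1+1,1)=2$. ∎

**Lemma 4.** *Every vertex $i$ of the Markov quiver $1\rightrightarrows2\rightrightarrows3\rightrightarrows1$ is good.*

*Proof.* Each mutation reverses all arrows. Consider a sequence of mutations with no two consecutive ones equal. Until the first mutation at $i$, the data remain (1). We claim that the following holds from then on. If $w$ is the vertex just mutated and the quiver is $w\rightrightarrows u\rightrightarrows v\rightrightarrows w$, then in the order $(w,u,v)$,
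$$
\delta=\varphi=(p+q+1,\ p,\ q),\qquad c=(p-q-1,\ -p,\ q+2)\tag{2}
$$
for some $p,q\geq0$.

The first mutation at $i$ gives (2) with $p=q=0$. For the inductive step, apply (C).

- Mutation at $u$ gives $\delta'_u=\varphi'_u=p+2q+2$. In the new order $(u,w,v)$, we have $c'=(p,\,-p-q-1,\,q+2)$. This is (2) with parameters $(p+q+1,\,q)$.
- Mutation at $v$ gives $\delta'_v=\varphi'_v=2p+q+2$. In the new order $(v,u,w)$, we have $c'=(-q-2,\,-p,\,p+q+3)$. This is (2) with parameters $(p,\,p+q+1)$. ∎

## 3. Surfaces

We work with ideal (untagged) triangulations, and first recall the definitions from [FST, §§2–4, 9].

A **noose** is a loop cutting out a once-punctured monogon. The unique arc inside it is its **radius**, and the two form a self-folded triangle. A radius is never a loop.

The quiver $Q_\Delta$ of an ideal triangulation $\Delta$ has the arcs of $\Delta$ as vertices. Each non-self-folded triangle contributes an arrow $j\to k$ whenever the arc $k$ follows the arc $j$ clockwise among its sides. Each radius is given the same arrows as its noose, and 2-cycles are cancelled. In particular, *exchanging a noose and its radius is an automorphism of $Q_\Delta$.*

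By definition, a tagged triangulation $T$ has quiver $Q_T=Q_\Delta$ for an ideal triangulation $\Delta=T^\circ$. The arcs of $\Delta$ other than nooses are the underlying curves of $T$. Every ideal triangulation arises in this way. The condition on $T$ in the Theorem thus reads:

> $(*)$ Every arc of $\Delta$ other than a noose has distinct endpoints, at least one of which lies on $\partial S$.

We use two basic facts: flips induce mutations [FST, Proposition 4.8], and any two ideal triangulations are connected by flips ([H]; [FST, Proposition 3.8]).

Apply the second fact to the components of $S$ cut along an arc $\gamma$. (A triangle or a once-punctured monogon has only one triangulation.) It shows that any two triangulations containing $\gamma$ are connected by flips at other arcs. By Lemma 1, *whether $\gamma$ is good does not depend on the triangulation containing it.* So we may speak of **good arcs**, and choose the triangulation freely. A noose is good if and only if its radius is.

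Any collection of non-crossing arcs extends to a triangulation. In the constructions below, isotopic curves are identified, so a side that we draw may turn out to be a boundary segment.

**Lemma 5.** *Let $\gamma$ be an arc with distinct endpoints, at least one on $\partial S$. Then $\gamma$ is a source in some triangulation, and so is good.*

*Proof.* Suppose both endpoints lie on $\partial S$. Cut along $\gamma$, and orient the boundary so that the surface lies on its right. Since $\gamma$ is not a loop, its two copies $\gamma',\gamma''$ are immediately preceded by distinct segments $\sigma',\sigma''$ of $\partial S$.

Cut off two triangles by curves running close to the paths $\sigma'\gamma'$ and $\sigma''\gamma''$. These curves do not cross. They are not contractible, because $\gamma$ is not isotopic to a boundary segment. Complete to a triangulation. In both adjacent triangles, $\gamma$ is preceded by a segment of $\partial S$, so no arrow ends at $\gamma$.

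Now suppose $\gamma$ joins $m\in\partial S$ to a puncture. Let $\ell$ be the noose at $m$ with radius $\gamma$. It is an arc because $S$ is not a once-punctured monogon. On its outer side, $\ell$ is preceded by a segment $\sigma$ of $\partial S$. Cut off a triangle along $\sigma\ell$ as before, and complete to a triangulation. No arrow ends at $\ell$, so none ends at $\gamma$. ∎

A **closed side** of a loop $\ell$ is a component of $S$ cut along $\ell$ in which a copy of $\ell$ forms a whole boundary circle. Its marked points are counted after cutting. Every loop has a closed side, because some sector between its two ends at the base point avoids $\partial S$. If the base point is a puncture, then every component is a closed side.

**Lemma 6.** *Suppose $S$ is not the once-punctured torus. Let $\ell$ be a loop with a closed side $\Sigma$ that has at least two marked points and is not a once-punctured monogon. Then $\ell$ is an apex in some triangulation, and so is not good.*

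*Proof.* Take a copy of $\ell$ that is a boundary circle of $\Sigma$. Join another marked point $v$ of $\Sigma$ to the marked point of this circle by an arc. Let $\ell'$ be the simple loop at $v$ that follows this arc, runs once around the circle, and returns. It is not contractible, since otherwise $\Sigma$ would be a monogon with the single puncture $v$. So $\ell'$ is an arc or a boundary segment of $\Sigma$.

The loops $\ell$ and $\ell'$ bound an annulus with one marked point on each boundary circle. Triangulate it by two arcs $a,b$ as shown, with the vertical sides identified, and complete to a triangulation of $S$.

```
        ℓ'
   v ------- v
   |       / |
 b |    a    | b
   | /       |
   • ------- •
        ℓ
```

The two triangles have clockwise sides $(a,b,\ell)$ and $(a,b,\ell')$, and no other triangle contains $a$ or $b$. None of $a,b,\ell$ is a radius. Also $\ell'\ne\ell$ in $S$, since gluing the two boundary circles of the annulus gives the once-punctured torus. Hence the full subquiver on $a,b,\ell$ is $a\rightrightarrows b\to\ell\to a$. ∎

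## 4. Proof of the Theorem

If $S$ is the once-punctured torus, then $Q_T$ is the Markov quiver, and Lemma 4 applies. Assume from now on that it is not, and put $\Delta=T^\circ$.

If $(*)$ holds, then every arc of $\Delta$ other than a noose is good by Lemma 5. Each noose is good because its radius is. So (d=dim) holds.

Conversely, suppose that all arcs of $\Delta$ are good. We deduce $(*)$ by applying Lemma 6 three times.

**Step 1. Every loop of $\Delta$ separates $S$.** Otherwise the cut surface is connected, and is a closed side. It has both copies of the loop as boundary segments. So it has at least two marked points and is not a monogon, contradicting Lemma 6.

**Step 2. Every closed side $\Sigma$ of a loop $\ell\in\Delta$ is a once-punctured monogon.** Otherwise, by Lemma 6, $\Sigma$ has a single marked point. Then $\partial\Sigma=\ell$, and $\Sigma$ has positive genus because $\ell$ is not contractible.

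The arcs of $\Delta$ inside $\Sigma$ are loops. Together with $\ell$ they form the 1-skeleton of a cell decomposition of $\Sigma$, so they generate $H_1(\Sigma)\neq0$. But by Step 1 each of these arcs separates $\Sigma$, and so is null-homologous, as is $\ell$. This is a contradiction.

Thus every loop of $\Delta$ is a noose. Moreover, no loop of $\Delta$ is based at a puncture. Otherwise both its sides would be once-punctured monogons, and $S$ would be a sphere with three punctures.

**Step 3. No arc $\gamma\in\Delta$ joins distinct punctures $p,q$.** Suppose one does. As $\Delta$ has no loop at $p$ or $q$, a triangle with side $\gamma$ has a third vertex $v\neq p,q$. Let $\ell$ be the noose at $p$ with radius $\gamma$, which need not belong to $\Delta$.

The outside of $\ell$ is a closed side containing $p$ and $v$. It is not a once-punctured monogon, because $S$ is not a sphere with three punctures. By Lemma 6, $\ell$ is not good. Hence neither is its radius $\gamma$, a contradiction.

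Steps 2 and 3 give $(*)$. ∎

## 5. The companion theorems

This section is not needed for the Theorem. The first corollary is [Y2, Theorem 1.6], which is stated there with all once-punctured closed surfaces excluded.

**Corollary 7.** *Suppose $S$ is not the once-punctured torus. Let $J$ be the Jacobian algebra over the ground field $K$ of any non-degenerate potential on $Q_T$. Then* (d=dim) *holds if and only if $\operatorname{End}_J(P)\cong K$ for every indecomposable projective $P=Je_i$.*

*Proof.* We have $\operatorname{End}_J(Je_i)\cong(e_iJe_i)^{\mathrm{op}}$. Away from the torus, Sections 3 and 4 use only Lemmas 1–3 and the invariance of goodness under the exchange of a noose and its radius. What they show is this:

- if $(*)$ holds, every vertex becomes a source after mutations at other vertices;
- if $(*)$ fails, some vertex becomes an apex after mutations at other vertices.

Mutation at $k$ preserves the algebra $(1-e_k)J(1-e_k)$ together with its vertex idempotents [DWZ1, Propositions 4.5 and 6.1]. So it preserves $e_iJe_i$ for $i\neq k$. At a source, $e_iJe_i=K$. It remains to treat an apex $3$.

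Name the arrows $\alpha_1,\alpha_2\colon1\to2$, $\beta\colon2\to3$ and $\kappa\colon3\to1$, and compose from left to right. Factor out all other vertices and all paths of length at least four. The cubic part of the potential on the subquiver is $\alpha\beta\kappa$ for some $\alpha\in K\alpha_1+K\alpha_2$. So the remaining relations are scalar multiples of $\alpha\beta$, $\beta\kappa$ and $\kappa\alpha$. In the plane spanned by the cycles $\kappa\alpha_1\beta$ and $\kappa\alpha_2\beta$, they kill only the multiples of $\kappa\alpha\beta$. Hence $\dim e_3Je_3\ge2$. ∎

**Corollary 8** ([Y2, Theorem 1.4]). *Suppose $S$ is not the once-punctured torus.*

1. *Some $Q_T$ satisfies* (d=dim) *if and only if $\partial S\ne\emptyset$ and either $S$ has genus zero, or $S$ has at least three marked points, at least two of them on $\partial S$.*
2. *Every $Q_T$ satisfies* (d=dim) *if and only if $S$ is a polygon with at most one puncture or an annulus with exactly two marked points.*

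*Proof.* (2) By the Theorem, the condition says that $S$ has at most one puncture and no loops other than nooses. The listed surfaces have this property. A surface of positive genus has a non-separating loop. Finally, suppose $S$ has at least two boundary circles and at least three marked points. Then some boundary circle misses at least two marked points. A loop around that circle, based at one of those points, is an arc and is not a noose.

(1) *Necessity.* Let $\Delta$ satisfy $(*)$, so that $\partial S\neq\emptyset$. Suppose there are at most two marked points, or only one on $\partial S$. Then no triangle has three distinct vertices, so each triangle has a noose or a boundary segment among its sides. The non-self-folded triangles therefore form an open or closed strip, which has genus zero. Attaching the self-folded triangles does not change the genus.

*Sufficiency.* The following operations preserve $(*)$.

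- Add a marked point on a boundary segment, and join it to the opposite corner of the adjacent triangle.
- Double an arc that is neither a noose nor a radius, creating a digon. In it, place either a self-folded triangle based at a corner on $\partial S$, or a new boundary circle with one marked point, joined to the corners by three arcs.

In genus zero, it therefore suffices to treat the surfaces in (2) and the twice-punctured monogon. For the latter, take two arcs from the boundary point to one puncture, bounding a digon around the other puncture. Fill this digon as above.

In genus $g\geq1$, it suffices to treat surfaces with exactly three marked points, at most one of them a puncture. Identify opposite sides of a $(4g+2)$-gon, whose corners then alternate between two points. Join its centre to all corners. This triangulates the closed surface with three vertices and no loops.

To create a boundary circle through three vertices, remove a triangle. For a circle through two, slit an edge. For a circle through one, double an edge at that vertex and remove from the resulting digon a monogon based there. These operations produce all the required surfaces. No arc is a loop and there is at most one puncture, so $(*)$ holds. ∎
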